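\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hot}{\mathsf{Hot}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Tria}{\mathsf{Tria}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\gldim}{\mathsf{gl.dim}}
\newcommand{\sMCM}{\underline{\mathsf{MCM}}}
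\newcommand{\sHom}{\underline{\mathsf{Hom}}}
\newcommand{\sEnd}{\underline{\mathsf{End}}}
\newcommand{\md}{\text{--}\mathsf{mod}}
\newcommand{\fd}{\text{--}\mathsf{fdmod}}
\newcommand{\Kos}{\mathsf{Kos}}
\newcommand{\kk}{\Bbbk}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\idn}{\mathfrak{n}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lten}{\otimes^{\mathbb{L}}}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title{Representation type of relative singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of the relative singularity category of every non-commutative resolution $\End_O(O\oplus F')$ of every singularity $O$ over an algebraically closed field. It is discrete if $O$ is an ordinary double point and $F'$ is maximal Cohen--Macaulay, and it is wild in all other cases. We prove the same alternative for quasi-projective schemes and for non-commutative partial resolutions of Gorenstein singularities.
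\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Burban and Kalck \cite[Corollary 2.12 and Theorem 4.8]{BK}. Let $X$ be a curve whose singularities are $p$ nodes, $\kF$ the direct sum of $\kO$ and the ideal sheaf of the nodes, and $\XX=\bigl(X,\mathcal{E}nd_X(\kF)\bigr)$. Then the \emph{relative singularity category} has a block decomposition
\begin{equation}\label{E:BK}
\Delta_X(\XX):=\left(\frac{D^b\bigl(\Coh(\XX)\bigr)}{\Perf(X)}\right)^{\omega}\stackrel{\sim}\lar\bigvee_{i=1}^p\Delta_{\mathsf{nd}},
\end{equation}
where $\omega$ denotes idempotent completion. Up to shift, the indecomposable objects of $\Delta_{\mathsf{nd}}$ are two projective modules and two sequences of string complexes.

The left-hand side of (\ref{E:BK}) is defined for any scheme $X$ and any coherent sheaf $\kF=\kO\oplus\kF'$. One calls $\XX$ a \emph{non-commutative resolution} if it has finite global dimension. In this article we find all non-commutative resolutions for which a classification of indecomposable objects is possible.

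Let $\kk$ be an algebraically closed field and $O$ a complete local Noetherian $\kk$--algebra with residue field $\kk$ which is \emph{singular}, i.e.~not regular. Let $F=O\oplus F'$ be a finitely generated module such that $A=\End_O(F)$ has finite global dimension, and put $\Delta_O(A)=\bigl(D^b(A\md)/\Perf(O)\bigr)^\omega$. Our main result, Theorem \ref{T:main}, is the following alternative.
\begin{itemize}
\item If $O$ is an ordinary double point (of any dimension) and $F$ is maximal Cohen--Macaulay, then $\Delta_O(A)$ is \emph{discrete}. It is one of three explicit categories, among them $\Delta_{\mathsf{nd}}$.
\item In every other case $\Delta_O(A)$ is \emph{wild}. In fact, the wild families can be found among the complexes with cohomology of finite length over $\sEnd_O(F)$.
\end{itemize}
The ring $O$ need not be Gorenstein, Cohen--Macaulay, reduced or an isolated singularity. The module $F$ may have torsion, and the characteristic is arbitrary. Theorem \ref{T:global} is the corresponding statement for schemes. If $O$ is Gorenstein and $F$ is maximal Cohen--Macaulay and not free, the assumption on the global dimension can be removed as well (Theorem \ref{T:partial}). Without any assumption on $F$ the alternative fails (Remark \ref{R:sharp}).

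\medskip
The discrete half is essentially known. Besides \cite{BK}, Kalck \cite{Kalck} treats a second resolution of the node and the Auslander resolutions of $A_1$--singularities in all dimensions; see also \cite{KY}. We include a short uniform proof. The new part is the wild half. Thanhoffer de V\"olcsey and Van den Bergh \cite{TV}, Kalck and Yang \cite{KY} and Booth \cite{Booth} study relative singularity categories of Gorenstein rings by means of dg algebras, but as far as we know the representation type has not been determined. Related results in other settings are Bautista's theorem that a self-injective algebra is derived discrete or derived wild \cite{Bautista}, the list of derived tame local algebras \cite{BDF}, and Schmidt's families of objects over simply connected dg algebras \cite{Schmidt}.

Our proof detects wildness by five independent morphisms with a common target. We construct them from the Betti numbers of $\kk$ if $O$ is not a hypersurface, and from distant shifts of a simple module if $F$ is not maximal Cohen--Macaulay. In the remaining case we lift a single triangle of the stable category $\sMCM(O)$ to $\Delta_O(A)$ in five incomparable ways.

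\section{Generalities on morphisms in the relative singularity category}

Throughout, $(O,\idm)$ is a complete commutative Noetherian local $\kk$--algebra of dimension $d$ with residue field $\kk$, the finitely generated module $F$ has $O$ as a direct summand, and $A=\End_O(F)$. Up to Morita equivalence, $F=O\oplus F_1\oplus\dots\oplus F_r$ with pairwise non-isomorphic indecomposable summands. Let $P=P_0,P_1,\dots,P_r$ be the corresponding projective left $A$--modules and $S_0,\dots,S_r$ their simple tops. If $e\in A$ is the projector onto $O$, then
$$
P=Ae\cong F,\qquad M:=eA\cong\Hom_O(F,O),\qquad eS_0\cong\kk,\qquad eS_i=0\ \ (i\ge1).
$$
The symbols $\Hom_A$ and $\Hom_O$ refer to the unbounded derived categories $D(A)$ and $D(O)$. The functor $X\mapsto eX$ has the left adjoint $P\lten_O-$ and the right adjoint $\RHom_O(M,-)$, and both are right inverse to it. We write $\Kos$ for the Koszul complex on a set of generators of $\idm$.

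Let $\cP=\Hot^b(\add(P))\cong\Perf(O)$ and
$$
\Delta=\Delta_O(A)=\bigl(D^b(A\md)/\cP\bigr)^\omega .
$$
By Verdier's lemma \cite[Lemma 4.4]{BK}, $\Hom_\Delta(X,Y)=\Hom_A(X,Y)$ if $X\in{}^\perp\cP$ or $Y\in\cP^\perp$. In particular, the category
$$
\kK=\Tria(S_1,\dots,S_r)\subset D^b(A\md)
$$
of complexes whose cohomology has finite length and is killed by $e$ is a full subcategory of $\Delta$.

For $Y\in D^b(A\md)$ choose a right bounded resolution $G\to eY$ by free modules of finite rank. Let $G_m\subset G$ be the subcomplex of terms of degree $\ge-m$, and put
$$
Y_m=\cone(P\otimes_OG_m\to Y),\qquad LY=\cone(P\otimes_OG\to Y)=\textstyle\bigcup_mY_m .
$$
The morphism $Y\to LY$ is universal among the morphisms to objects $U\in D(A)$ with $eU=0$. Since $LP=0$, we obtain an exact functor $L\colon\Delta\to D(A)$. The next lemma is a form of Neeman's localization theorem \cite{Neeman}; compare \cite{KY,Booth}.

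\begin{lemma}\label{L:Hom}
Let $X,Y\in D^b(A\md)$.
\begin{itemize}
\item[(a)] We have $\Hom_\Delta(X,Y)\cong\varinjlim\Hom_A(X,Y_m)$. If $X$ is perfect, then $L$ induces an isomorphism $\Hom_\Delta(X,Y)\cong\Hom_A(LX,LY)\cong\Hom_A(X,LY)$.
\item[(b)] Let $X$ be perfect and $X^\vee=\RHom_A(X,P)$. Then for $n\gg0$
$$
\Hom_\Delta(X,Y[n])=0\quad\text{and}\quad\Hom_\Delta(X[n],Y)\cong H^{1-n}\bigl(X^\vee\lten_OeY\bigr).
$$
\end{itemize}
\end{lemma}

\begin{proof}
The morphisms $Y\to Y_m$ are invertible in $\Delta$, so the direct limit maps to $\Hom_\Delta(X,Y)$. For perfect $X$ the limit equals $\Hom_A(X,LY)$, which is zero if $X\in\cP$. Thus any morphism from an object of $\cP$ to some $Y_m$ dies in a later $Y_{m'}$. A morphism which vanishes in $\Delta$ factors through $\cP$, so our map is injective. Next, consider a roof $X\to Y'\xleftarrow{s}Y$ with $\cone(s)\in\cP$. The composition $\cone(s)[-1]\to Y\to Y_m$ is zero for large $m$. Hence $Y\to Y_m$ factors through $s$, and our map is surjective. This proves (a).

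The first claim in (b) holds because $LY$ is right bounded. For the second, note that $\Hom_A(X[n],Y)=0=\Hom_A(X[n],Y[1])$ for $n\gg0$. Therefore
$$
\Hom_A(X[n],LY)\cong\Hom_A(X[n],P\otimes_OG[1])\cong H^{1-n}(X^\vee\otimes_OG).\qedhere
$$
\end{proof}

Let $\kT\subset\Delta$ be the thick subcategory generated by the perfect complexes with cohomology of finite length. Each of its objects is a direct summand in $\Delta$ of a perfect complex. For $T\in\kT$ we consider the canonical truncations $T^{(m)}=\tau_{>-m}LT$.

\begin{lemma}\label{L:T}
The category $\kT$ is $\Hom$--finite and Krull--Schmidt. For $T,T'\in\kT$ and $m\gg0$ the following statements hold.
\begin{itemize}
\item[(a)] $\Hom_\Delta(T,T'[m])=0$.
\item[(b)] $T^{(m)}\in\kK$, and the map $\Hom_\Delta(T,T')\to\Hom_A(T^{(m)},T'^{(m)})$ is bijective.
\item[(c)] $\Hom_A(T^{(m)},T'^{(m)}[1])$ embeds into $\Hom_\Delta(T,T'[1])$.
\end{itemize}
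\end{lemma}

\begin{proof}
Let $T,T'$ be perfect complexes with cohomology of finite length. Then $LT'$ is right bounded and each $H^i(LT')$ has finite length. By Lemma \ref{L:Hom}, the space $\Hom_\Delta(T,T')\cong\Hom_A(LT,LT')$ is finite dimensional and (a) holds. Moreover, $\Hom_A(LT,U)=0$ whenever $eU=0$ and the cohomology of $U$ lies below some degree depending only on $T$. All these properties pass to shifts, cones and summands, so they hold in $\kT$. Being $\Hom$--finite and idempotent complete, $\kT$ is Krull--Schmidt.

Taking for $U$ the shifts of $\tau_{\le-m}LT'$, we get
$$
\Hom_A(LT,T'^{(m)}[j])\cong\Hom_\Delta(T,T'[j])\qquad\text{for }j=0,1\text{ and }m\gg0.
$$
For degree reasons, the map $\Hom_A(T^{(m)},T'^{(m)}[j])\to\Hom_A(LT,T'^{(m)}[j])$ is bijective for $j=0$ and injective for $j=1$. This gives (b) and (c).
\end{proof}

Multiplication by $e$ induces an exact $O$--linear functor $\pi\colon\Delta_O(A)\to\Delta_O(O)$. If $O$ is Gorenstein, we identify its target with the Krull--Schmidt category $\sMCM(O)$, see \cite{Buchweitz} and \cite[Lemma 3.1]{BK}, and we write $\sHom$ for the morphisms there. The morphisms from a maximal Cohen--Macaulay module $N$ to an arbitrary module are the homomorphisms modulo those which factor through a free module. In particular,
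\begin{equation}\label{E:top}
\sHom(N,\kk)=\Hom_O(N,\kk)\qquad\text{if $N$ has no free summands.}
\end{equation}
The following comparison is a variant of results in \cite{Booth,IY}.

\begin{lemma}\label{L:compare}
Let $O$ be Gorenstein, $F$ maximal Cohen--Macaulay and $X,Y\in D^b(A\md)$. Assume that $\Hom_A(X,Y[j])\to\Hom_O(eX,eY[j])$ is bijective for $j=0$ and injective for $j=1$. Then
$\pi\colon\Hom_\Delta(X,Y)\to\sHom(\pi X,\pi Y)$
is bijective. In particular, for arbitrary $X,Y\in\Delta$ the functor $\pi$ is bijective on $\Hom_\Delta(X[n],Y)$ for $n\gg0$.
\end{lemma}

\begin{proof}
The adjunction unit $P\to\RHom_O(M,O)$ is the biduality map of $F$, hence an isomorphism. Therefore $\Hom_A(X,U)\cong\Hom_O(eX,eU)$ for all $U\in\cP$. The five lemma, applied to the triangle $P\otimes_OG_m\to Y\to Y_m\to P\otimes_OG_m[1]$, gives $\Hom_A(X,Y_m)\cong\Hom_O(eX,eY_m)$. It remains to apply Lemma \ref{L:Hom}(a) to $A$ and to $O$. If $X$ is replaced by $X[n]$ with $n\gg0$, all four spaces in the hypothesis vanish. The resulting statement passes to direct summands.
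\end{proof}

We use the usual notion of derived wildness \cite{BD}. Let $\Sigma=\kk\langle x,y\rangle$. A \emph{family} $W$ is a bounded complex with terms $U^i\otimes_\kk\Sigma$, where $U^i\in A\md$, and with differentials in $\Hom(U^i,U^{i+1})\otimes_\kk\Sigma$. A finite dimensional $\Sigma$--module $V$ yields a complex $W(V)=W\otimes_\Sigma V$.

\begin{definition}\label{D:wild}
The category $\Delta$ is \emph{wild} if there is a family $W$ such that the functor $\Sigma\fd\to\Delta$, $V\mapsto W(V)$, sends indecomposable modules to indecomposable objects and non-isomorphic modules to non-isomorphic objects. We say that $\kK$ is wild if, in addition, the modules $U^i$ have finite length and all $W(V)$ belong to $\kK$.

The category $\Delta$ is \emph{discrete} if for each finite interval $I\subset\ZZ$ only finitely many indecomposable objects of $\Delta$, up to isomorphism, are summands of complexes with cohomology concentrated in $I$. For $\Delta_X(\XX)$ we use the same definitions with $\Coh(\XX)$ in place of $A\md$.
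\end{definition}

Clearly, a discrete category is not wild.

\section{Description of the category $\Delta$ for an ordinary double point}

We call $O$ an \emph{ordinary double point} if $O\cong\kk\llbracket x_0,\dots,x_d\rrbracket/(q_d)$, where
$$
q_d=\begin{cases}x_0x_1+\dots+x_{d-1}x_d&\text{for odd }d,\\ x_0^2+x_1x_2+\dots+x_{d-1}x_d&\text{for even }d.\end{cases}
$$
By Kn\"orrer's periodicity, which holds in every characteristic \cite{Knoerrer,Solberg}, $\sMCM(O)$ is then equivalent to the stable category of $\kk\llbracket x,y\rrbracket/(xy)$ or of $\kk[x]/(x^2)$. So its indecomposable objects are some $N$ and $N[1]$, we have $N[2]\cong N$, and $N[1]\cong N$ if and only if $d$ is even. Moreover, $\sEnd(N)=\kk$ and there are no non-zero morphisms between non-isomorphic indecomposables.

For a maximal Cohen--Macaulay module $F$ which is not free, this leaves three cases. To each of them we attach a graded path algebra $\Gamma$ with vertices $1,\dots,r$ and all arrows of degree $-w$:
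$$
\begin{array}{c|c|c|c}
d&r&\text{quiver of }\Gamma&w\\ \hline
\text{even}&1&\text{one loop}&1\\
\text{odd}&1&\text{one loop}&2\\
\text{odd}&2&1\rightleftarrows2&1
\end{array}
$$
We view $\Gamma$ as a dg algebra with zero differential.

\begin{theorem}\label{T:odp}
Let $O$ be an ordinary double point and let $F$ be maximal Cohen--Macaulay and not free.
\begin{itemize}
\item[(a)] We have $\gldim(A)<\infty$, and there is a triangle equivalence $\Delta\cong\Perf(\Gamma)$ sending $P'=P_1\oplus\dots\oplus P_r$ to $\Gamma$.
\item[(b)] Let $\kS_i(l)$ be the cone of the morphism $P_j[lw]\to P_i$ given by the unique path of length $l$ ending at $i$. The objects $P_i[n]$ and $\kS_i(l)[n]$, where $1\le i\le r$, $l\ge1$ and $n\in\ZZ$, are indecomposable and pairwise non-isomorphic. Every object of $\Delta$ is a finite direct sum of them.
\item[(c)] The category $\Delta$ is discrete.
\end{itemize}
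\end{theorem}

\begin{proof}
\emph{Proof of (a).} Since $F$ is reflexive, $A\cong\Hom_O(M,M)$ as a left module. By left exactness and the depth lemma, a sufficiently high syzygy of any finitely generated $A$--module has the form $\Hom_O(M,N')$ with $N'$ maximal Cohen--Macaulay. This module is projective if $N'\in\add(M)$. An indecomposable $N'\notin\add(M)$ exists only in the second case of the table, where we may write $M=O\oplus N$ and $N'=N[1]$. Then $\Ext^1_O(N,N)=0$, so $\Hom_O(M,-)$ turns a sequence $0\to N\to O^s\to N'\to0$ into a projective resolution. Hence $\gldim(A)<\infty$.

For $n>0$ we have $\Hom_\Delta(P',P'[n])=\Hom_A(P',LP'[n])=0$, since $LP'$ lies in non-positive degrees. For $n\le0$, Lemma \ref{L:compare} gives $\Hom_\Delta(P',P'[n])\cong\sHom(M,M[n])$. By the above description of $\sMCM(O)$, the graded endomorphism algebra of $P'$ is $\Gamma$.

The object $P'$ generates $\Delta$. Thus $L$ identifies $\Delta$ with the thick subcategory of $D(A)$ generated by $LP'$. By \cite{Keller} the latter is $\Perf(B)$, where $B$ is the dg endomorphism algebra of the right bounded complex of projectives $LP_1\oplus\dots\oplus LP_r$. A choice of cocycles representing the arrows defines a quasi-isomorphism $\Gamma\to B$.

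\medskip
\noindent\emph{Proof of (b).} We argue as in \cite{KYZ}. The functor $H=\bigoplus_n\Hom_\Delta(P',-[n])$ kills no non-zero object. Since $\Gamma$ is Noetherian, its values are finitely generated graded $\Gamma$--modules. These are finitely generated representations of one or two copies of the linearly oriented quiver $A^\infty_\infty$. Hence they are direct sums of indecomposable projectives and of quotients of such by powers of the radical. The latter modules are pairwise non-isomorphic and are precisely the images of the listed objects, which proves the first claim.

For $Z\in\Delta$ we thus have an exact sequence
$$
0\lar H(Z_1)\xrightarrow{H(g)}H(Z_0)\lar H(Z)\lar0,
$$
where $Z_0,Z_1$ are sums of shifts of the $P_i$ and $\cone(g)$ is a sum of listed objects. The surjection comes from a morphism $Z_0\to Z$ whose composition with $g$ is zero. It extends to $\cone(g)\to Z$. The functor $H$ makes this morphism invertible, so it is an isomorphism.

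\medskip
\noindent\emph{Proof of (c).} Let $S=S_1\oplus\dots\oplus S_r$. If the cohomology of a complex $Z$ lies in a fixed interval, then $\Hom_\Delta(Z,S[m])=\Hom_A(Z,S[m])$ vanishes for $m$ outside a fixed finite set, because $\gldim(A)<\infty$. On the other hand, $\Hom_\Delta(P_i[n],S[m])\ne0$ exactly for $m=n$. Hence $\kS_i(l)[n]$ has non-zero morphisms to $S[n]$ and to $S[n+lw+1]$. This bounds the parameters of the summands of $Z$.
\end{proof}

For $d=1$ and $r=2$ we recover $\Delta_{\mathsf{nd}}$, and the objects $\kS_i(l)$ are the minimal strings of \cite{BK}.

\section{On a criterion of wildness}

\begin{definition}
A \emph{star} in $\Delta$ consists of five morphisms $u_a\colon X_a\to X_0$, $1\le a\le5$, with the following properties. The sources $X_a$ are allowed to coincide.
\begin{itemize}
\item[(S1)] The endomorphism algebras of $X_0,\dots,X_5$ are local and finite dimensional.
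\item[(S2)] $\Hom_\Delta(X_0,X_a)=0=\Hom_\Delta(X_0,X_a[1])$ for $1\le a\le5$.
\item[(S3)] No $u_a$ lies in the span $I_a$ of the compositions $\theta u_b\varphi$, where $b\ne a$, $\theta\in\End_\Delta(X_0)$ and $\varphi\in\Hom_\Delta(X_a,X_b)$.
\end{itemize}
\end{definition}

\begin{remark}\label{R:count}
Let $E,E'$ be finite dimensional algebras. If a finite dimensional $E$--$E'$--bimodule has dimension greater than $4\dim E\dim E'$, then a minimal set of its generators has at least five elements. None of them lies in the sub-bimodule generated by the others. This is one way to obtain (S3).
\end{remark}

\begin{proposition}\label{P:star}
Assume that $\Delta$ contains a star whose sources belong to $\kK$ and whose morphisms come from $D^b(A\md)$. Then $\Delta$ is wild. If also $X_0\in\kK$, then $\kK$ is wild.
\end{proposition}

\begin{proof}
We may assume that isomorphic sources are equal. Let $Y_1,\dots,Y_s$ be the distinct sources and $X_a=Y_{i(a)}$. Let $Q$ be the quiver with vertices $0,1,\dots,s$ and five arrows $a\colon i(a)\to0$.

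\medskip
\noindent1. Let $B_i\subset\Hom_\Delta(Y_i,X_0)$ be spanned by all compositions $\theta u_b\varphi$, $1\le b\le5$, in which $\theta$ or $\varphi$ is not invertible. We claim that the $u_a$ with $i(a)=i$ are linearly independent modulo $B_i$. Otherwise, some $u_a$ is congruent modulo $I_a$ to a sum of terms $\theta u_a\varphi$ with $\theta$ or $\varphi$ in the radical. The space $I_a$ is a sub-bimodule and both radicals are nilpotent. Iterating the congruence, we get $u_a\in I_a$, contrary to (S3).

\medskip
\noindent2. For a finite dimensional representation $V$ of $Q$ put $u_V=\sum_aV_a\otimes u_a$ and form a distinguished triangle
$$
\bigoplus_{i=1}^sV_i\otimes Y_i\xrightarrow{u_V}V_0\otimes X_0\lar Z_V\lar\bigoplus_{i=1}^sV_i\otimes Y_i[1].
$$
By (S2), each $f\colon Z_V\to Z_{V'}$ in $\Delta$ extends to a unique morphism of triangles $(f',f_0,f)$. Reducing $f_0$ and $f'$ modulo the radical, we obtain linear maps $\bar f_i\colon V_i\to V'_i$ for $0\le i\le s$. Restrict the equality $f_0u_V=u_{V'}f'$ to $V_i\otimes Y_i$ and reduce it modulo $B_i$. By the first step, we get $\bar f_0V_a=V'_a\bar f_{i(a)}$ for all $a$. Thus $\bar f\colon V\to V'$ is a morphism of representations.

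The assignment $f\mapsto\bar f$ is linear and respects composition. It is surjective, since a morphism $V\to V'$ gives a commutative square, which extends to the cones. If $\bar f$ is invertible, then so are $f_0$ and $f'$, and hence $f$. Consequently $Z_V\cong Z_{V'}$ implies $V\cong V'$, and $\End_\Delta(Z_V)$ is local whenever $\End(V)$ is local.

\medskip
\noindent3. Replace the $Y_i$ by quasi-isomorphic bounded complexes such that all $u_a$ become morphisms of complexes. If $X_0\in\kK$, this can be done with complexes of modules of finite length \cite[Lemma 2.4]{BK}. Now take for $Z_V$ the mapping cone of $u_V$.

The quiver $Q$ is connected and has five arrows at one vertex, so it is neither Dynkin nor Euclidean. Such a quiver is strictly wild: it has a representation in free right $\Sigma$--modules of finite rank such that tensoring with it is a fully faithful functor from $\Sigma\fd$ to the representations of $Q$, see \cite[Chapters XVIII and XIX]{SS}. Substituting this representation for $V$ in the mapping cone gives the required family.
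\end{proof}

\begin{corollary}\label{C:star}
If $\kT$ contains a star, then $\kK$ is wild.
\end{corollary}

\begin{proof}
By Lemma \ref{L:T}(b) and (c), for $m\gg0$ the functor $T\mapsto T^{(m)}$ sends this star to a star in $\kK$.
\end{proof}

\section{Representation type of $\Delta$ for a non-commutative resolution}

Let $\beta_n=\dim_\kk\Tor^O_n(\kk,\kk)$. If $O$ is singular, then $\beta_n>0$ for all $n\ge0$. We need two further facts.
\begin{itemize}
\item[(B1)] If the sequence $\beta_n$ is bounded, then $O$ is a hypersurface \cite[Remarks 8.1.1]{AvIFR}.
\item[(B2)] A non-zero direct summand of a syzygy of $\kk$ has the same complexity as $\kk$ \cite[Corollary 9]{AvExt}. In particular, if its Betti numbers are bounded, then so are the $\beta_n$.
\end{itemize}

\begin{proposition}\label{P:hyper}
Let $O$ be singular and $\gldim(A)<\infty$. If $\kT$ contains no star, then $O$ is a hypersurface and $F$ is maximal Cohen--Macaulay.
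\end{proposition}

\begin{proof}
All simple modules $S_0,\dots,S_r$ belong to $\kT$. Computing $S_i^\vee=\RHom_A(S_i,P)$ with an injective resolution of $P$, we get a complex killed by $\idm$. So $S_i^\vee$ is isomorphic in $D(O)$ to a finite direct sum of shifts of $\kk$. If $S_i^\vee\ne0$, then by Lemma \ref{L:Hom}(b) there is an integer $c$ such that
\begin{equation}\label{E:betti}
\dim_\kk\Hom_\Delta(S_i[n],S_0)\ge\beta_{n+c}>0\qquad\text{for all }n\gg0.
\end{equation}

\medskip
\noindent1. The complex $\Kos\otimes_OP$ has cohomology of finite length, and $(\Kos\otimes_OP)^\vee\cong\RHom_O(\Kos,O)\ne0$. Hence $S_i^\vee\ne0$ for some $i\ge0$. Suppose that $O$ is not a hypersurface. By (B1) and (\ref{E:betti}), there are indecomposable summands $X$ of $S_i$ and $X_0$ of $S_0$ in $\kT$ such that $\dim\Hom_\Delta(X[n],X_0)$ is unbounded for $n\to\infty$. For a suitable large $n$, Remark \ref{R:count} gives five morphisms $X[n]\to X_0$ satisfying (S3), and Lemma \ref{L:T}(a) gives (S2). This is a star. Thus $O$ is a hypersurface.

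\medskip
\noindent2. Suppose that $S_i^\vee\ne0$ for some $i\ge1$. By (\ref{E:betti}), some indecomposable summand $X_0$ of $S_0$ receives non-zero morphisms from $S_i[n]$ for infinitely many $n>0$. Choose five such morphisms $u_a\colon S_i[n_a]\to X_0$, with the $n_a$ large enough for (S2) and with $|n_a-n_b|>\gldim(A)$ for $a\ne b$. Since $S_i\in\kK$, we have $\End_\Delta(S_i)=\kk$ and
$$
\Hom_\Delta(S_i[n_a],S_i[n_b])=\Ext_A^{n_b-n_a}(S_i,S_i)=0\qquad\text{for }a\ne b.
$$
So the $u_a$ form a star. We conclude that $S_i^\vee=0$ for all $i\ge1$.

\medskip
\noindent3. Let $C$ be the cone of the adjunction unit $P\to\RHom_O(M,O)$. It is left bounded, its cohomology modules are finitely generated, and $eC=0$. For $i\ge1$ we have $\RHom_A\bigl(S_i,\RHom_O(M,O)\bigr)\cong\RHom_O(eS_i,O)=0$. By the second step $\RHom_A(S_i,C)=0$, and hence $\RHom_A(S_i,\Kos\otimes_OC)=0$.

If $C\ne0$, then $\Kos\otimes_OC\ne0$ by Nakayama's lemma. Its lowest non-zero cohomology has finite length and is killed by $e$, so it contains some $S_i$ with $i\ge1$. This contradicts the above vanishing. Hence $F\cong\RHom_O(M,O)$. As $O$ is Gorenstein, it follows that $M$ and its dual $F$ are maximal Cohen--Macaulay.
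\end{proof}

An object $N\in\sMCM(O)$ is \emph{periodic} if $N[p]\cong N$ for some $p>0$. In characteristic zero, Matsui and Takahashi \cite{MT} characterize the ordinary double points among Gorenstein rings by the semisimplicity of $\sMCM(O)$. We need a version which involves only one object.

\begin{lemma}\label{L:odp}
Let $O$ be Gorenstein and $N\in\sMCM(O)$ an indecomposable periodic object such that all non-zero morphisms $N\to N[i]$, $i\in\ZZ$, are invertible. Then $O$ is an ordinary double point.
\end{lemma}

\begin{proof}
1. By Nakayama's lemma, the elements of $\idm$ are not invertible in $\sEnd(N)$. So they vanish there, and the module $N$ is free on the punctured spectrum. For such a module, Auslander--Reiten duality \cite[Chapter 3]{Yoshino} identifies $\sHom(Y,N[d-1])$ with the $\kk$--dual of $\sHom(N,Y)$, naturally in $Y\in\sMCM(O)$. Hence for each non-zero $u\colon N\to Y$ there is $v\colon Y\to N[d-1]$ with $vu\ne0$. By assumption $vu$ is invertible, so $u$ is a split monomorphism.

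By (\ref{E:top}) we can take $Y=\kk$. Thus the indecomposable module representing $N[-d]$ is a direct summand of the $d$--th syzygy of $\kk$. Its Betti numbers are bounded, since it is periodic. By (B2) and (B1), $O=\kk\llbracket x_0,\dots,x_d\rrbracket/(f)$. Here $f\in\idn^2$ for $\idn=(x_0,\dots,x_d)$, because $\sMCM(O)\ne0$. Let $q$ be the quadratic part of $f$.

\medskip
\noindent2. Suppose that, after a linear change of coordinates, $q$ does not involve $x_0$. Then $\partial f/\partial x_0=\sum_ic_ix_i$ with $c_i\in\idn$. By Eisenbud's theorem \cite[Chapter 7]{Yoshino}, $\sMCM(O)$ is the homotopy category of matrix factorizations of $f$. Represent $N$ by an odd endomorphism $\delta$ of a $\ZZ/2$--graded free module with $\delta^2=f$ and $\delta\equiv0$ modulo $\idn$. Since $x_i=0$ in $\sEnd(N)$, there are odd endomorphisms $h_i$ with $\delta h_i+h_i\delta=x_i$. Differentiating $\delta^2=f$, we see that
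$$
\theta=\frac{\partial\delta}{\partial x_0}-\sum_ic_ih_i
$$
anticommutes with $\delta$. So it defines a morphism $N\to N[1]$. Its constant term is the coefficient $\delta_0$ of $x_0$ in $\delta$. Comparing coefficients in $\delta^2=f$ and in $\delta h_0+h_0\delta=x_0$, we find
$$
\delta_0^2=0\qquad\text{and}\qquad\delta_0h_0(0)+h_0(0)\delta_0=1.
$$
Thus $\delta_0$ is neither zero nor invertible. Homotopic morphisms have the same constant term, because $\delta\equiv0$ modulo $\idn$. Hence $\theta$ is neither zero nor invertible in $\sMCM(O)$, a contradiction.

\medskip
\noindent3. So $q$ cannot be written in fewer than $d+1$ variables. Over an algebraically closed field of any characteristic, such a form is equivalent to $q_d$. By successive substitutions one removes from $f$ all terms of higher order which involve a variable from one of the products $x_ix_{i+1}$ in $q_d$. For odd $d$ this yields $f=q_d$. For even $d$ it yields $f=ux_0^2+x_1x_2+\dots+x_{d-1}x_d$ with a unit $u$, and it remains to divide by $u$ and to rescale $x_1,x_3,\dots,x_{d-1}$.
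\end{proof}

The next proposition is the key step. It does not assume finite global dimension.

\begin{proposition}\label{P:key}
Let $O$ be Gorenstein and let $F$ be maximal Cohen--Macaulay and not free. Let $\kU\subset\sMCM(O)$ consist of the direct summands of the objects $\pi T$, $T\in\kT$, and assume that all objects of $\kU$ are periodic. If $\kT$ contains no star, then $O$ is an ordinary double point.
\end{proposition}

\begin{proof}
1. Let $f\colon\pi T\to\pi T'$ be a morphism, where $T,T'\in\kT$, and let $n$ be a large multiple of the periods of $\pi T$ and $\pi T'$. By Lemma \ref{L:compare}, there is a morphism
\begin{equation}\label{E:lift}
f_n\colon T[n]\lar T'[-n]
\end{equation}
such that $\pi(f_n)$ is isomorphic to $f$. Hence the essential image of $\kT$ under $\pi$ is closed under cones, and $\kU$ is a thick subcategory. If $N$ is a summand of $\pi T$, then the cone of the complementary projector is $N\oplus N[1]$, so this object lies in the essential image.

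The module $M$ has infinite projective dimension. Thus $\pi(\Kos\otimes_OA)=\Kos\otimes_OM$ is non-zero, and $\kU\ne0$. By Lemma \ref{L:odp}, it suffices to show that every radical morphism between indecomposable objects of $\kU$ is zero.

\medskip
\noindent2. Suppose that $N'\to C$ is a non-zero radical morphism between indecomposable objects of $\kU$. Complete it to a triangle $N\to N'\to C\to N[1]$. The last morphism is not a split monomorphism, so it is radical too. Adding to this triangle its shift, we get by the first step a triangle
\begin{equation}\label{E:triangle}
\pi T\xrightarrow{f}\pi T'\xrightarrow{g}C\oplus C[1]\xrightarrow{h}\pi T[1]
\end{equation}
with $T,T'\in\kT$ and with $g$ and $h$ radical. The lifts (\ref{E:lift}) give triangles
$$
T[n]\xrightarrow{f_n}T'[-n]\xrightarrow{g_n}Z_n\xrightarrow{h_n}T[n+1]
$$
in $\kT$ for arbitrarily large $n$. Their images under $\pi$ are all isomorphic to (\ref{E:triangle}).

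\medskip
\noindent3. Fix $n$ and let $m\gg n$. By Lemma \ref{L:T}(a),
$$
\Hom_\Delta(T'[-m],Z_n)=0=\Hom_\Delta(Z_n,T[m+1]).
$$
Therefore every morphism $Z_m\to Z_n$ factors through $h_m$, and every morphism $Z_n\to Z_m$ factors through $g_m$. In both cases its image under $\pi$ is radical. Choose $n_1\ll n_2\ll\dots\ll n_5$ accordingly, and let $X_a$ be an indecomposable summand of $Z_{n_a}$ such that $C$ is a summand of $\pi X_a$. Then $\pi(\varphi)$ is radical for every $\varphi\colon X_a\to X_b$ with $a\ne b$.

\medskip
\noindent4. Put $X_0=X_1[-m]$, where $m$ is a large multiple of the period of $C$. Then (S2) holds by Lemma \ref{L:T}(a), and $C$ is a summand of $\pi X_0$. By Lemma \ref{L:compare}, the composition $\pi X_a\to C\to\pi X_0$ of the projection and the inclusion lifts to a morphism $u_a\colon X_a\to X_0$. The morphism $\pi(u_a)$ is not radical, whereas all elements of $\pi(I_a)$ are radical by the third step. Hence the $u_a$ form a star, a contradiction.
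\end{proof}

\begin{theorem}\label{T:main}
Let $O$ be any singular complete local Noetherian $\kk$--algebra with residue field $\kk$, and let $F=O\oplus F'$ be any finitely generated module such that $A=\End_O(F)$ has finite global dimension.
\begin{itemize}
\item[(a)] If $O$ is an ordinary double point and $F$ is maximal Cohen--Macaulay, then $\Delta_O(A)$ is one of the three discrete categories of Theorem \ref{T:odp}.
\item[(b)] In all other cases $\Delta_O(A)$ is wild, and so is its subcategory $\Tria(S_1,\dots,S_r)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\gldim(O)=\infty$, the module $F$ is not free. So (a) follows from Theorem \ref{T:odp}. Assume that $\kK$ is not wild. By Corollary \ref{C:star}, $\kT$ contains no star. By Proposition \ref{P:hyper}, $O$ is a hypersurface and $F$ is maximal Cohen--Macaulay. Over a hypersurface, $N[2]\cong N$ for all $N\in\sMCM(O)$. Hence $O$ is an ordinary double point by Proposition \ref{P:key}.
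\end{proof}

We return to the global setting. As in \cite{BK}, the sheaf $\kF$ is assumed to be locally free on the regular locus.

\begin{theorem}\label{T:global}
Let $X$ be a quasi-projective scheme over $\kk$ and $\kF=\kO\oplus\kF'$ a coherent sheaf which is locally free on the regular locus of $X$. Put $\kA=\mathcal{E}nd_X(\kF)$ and $\XX=(X,\kA)$, and assume that $\gldim\bigl(\Coh(\XX)\bigr)<\infty$.

If all singular closed points of $X$ are ordinary double points and $\kF$ is maximal Cohen--Macaulay, then $\Delta_X(\XX)$ is discrete and has one block $\Perf(\Gamma)$ for each singular point. In all other cases $\Delta_X(\XX)$ is wild.
\end{theorem}

\begin{proof}
Let $x$ be a singular closed point and let $O$, $F$, $A$ be the completed stalks at $x$. We identify $A\fd$ with the category of coherent $\kA$--modules supported at $x$. If such a module $\mathcal{M}$ is contained in a coherent $\kA$--module $\mathcal{N}$, then $\mathcal{M}\to\mathcal{N}/\idm_x^t\mathcal{N}$ is injective for $t\gg0$ by the Artin--Rees lemma. As in \cite[Lemmas 2.4 and 2.6]{BK}, this implies that $D^b(A\fd)\to D^b\bigl(\Coh(\XX)\bigr)$ is fully faithful. In particular, the higher extensions between simple $A$--modules vanish in large degrees, so $\gldim(A)<\infty$.

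For $K\in\kK$ and $\mathcal{R}\in\Perf(X)$ we have $\Hom_\XX(\kF\lten_X\mathcal{R},K)\cong\Hom_X(\mathcal{R},eK)=0$. By Verdier's lemma, $\kK$ is a full subcategory of $\Delta_X(\XX)$. If $O$ is not an ordinary double point or $F$ is not maximal Cohen--Macaulay, the family from Theorem \ref{T:main}(b) shows that $\Delta_X(\XX)$ is wild.

If there is no such point $x$, then $X$ has isolated singularities. By \cite[Corollary 2.11]{BK}, completion at the singular points identifies $\Delta_X(\XX)$ with the finite union of the local categories $\Delta_O(A)$. Completion is exact, so the claim follows from Theorem \ref{T:odp}.
\end{proof}

\section{Extension to partial resolutions}

In this section $O$ is Gorenstein, $F$ is maximal Cohen--Macaulay and not free, and $\gldim(A)$ is arbitrary. These algebras $A$ are the non-commutative partial resolutions of \cite{Booth}. Proposition \ref{P:hyper} is no longer available, so we have to deal with non-periodic objects of $\kU$. We first show that the target of a star may be chosen in $\sMCM(O)$.

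\begin{lemma}\label{L:target}
Let $T_1,\dots,T_5\in\kT$ and $N\in\sMCM(O)$ be indecomposable, with $\sEnd(N)$ finite dimensional. Let $v_a\colon\pi T_a\to N$ be morphisms such that no $v_a$ lies in the span of the compositions $\theta v_b\pi(\varphi)$, where $b\ne a$, $\theta\in\sEnd(N)$ and $\varphi\in\Hom_\Delta(T_a,T_b)$. Then $\Delta$ is wild.
\end{lemma}

\begin{proof}
Shift all data by $[-m]$ with $m\gg0$. Then every $T_a$ is a summand of a bounded complex of projectives $T$ concentrated in positive degrees. By Lemma \ref{L:T}(b), the objects $K_a=\tau_{\ge1}LT_a\in\kK$ satisfy $\Hom_\Delta(T_a,T_b)\cong\Hom_\Delta(K_a,K_b)$.

Represent $N$ by a maximal Cohen--Macaulay module and put $J=\RHom_O(M,N)$, so that $eJ\cong N$. For $l\gg0$ consider the triangle
$$
X\lar X'\lar E\lar X[1],\qquad X=H^0(J),\quad X'=\tau_{\le l}J,\quad E=\tau_{\ge1}X'.
$$
Here $eE=0$. The map $\Hom_A(X,X[j])\to\Hom_A(X,J[j])\cong\Hom_O(N,N[j])$ is bijective for $j=0$ and injective for $j=1$. By Lemma \ref{L:compare}, $\End_\Delta(X)\cong\sEnd(N)$. Since $l$ is large, we also have
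\begin{equation}\label{E:large}
\Hom_A(Z,X'[j])\cong\Hom_O(eZ,N[j])\quad\text{for }Z\in\{T,K_1,\dots,K_5\},\ j=0,1.
\end{equation}
We claim that there are isomorphisms
\begin{align*}
\sHom(\pi T_a,N)&\cong\Hom_\Delta(T_a,X')\cong\Hom_\Delta(T_a,E)\cong\Hom_A(K_a,E)\\
&\cong\Hom_A(K_a,X[1])\cong\Hom_\Delta(K_a,X[1]).
\end{align*}
The first one follows from (\ref{E:large}) and Lemma \ref{L:compare}. The second holds because $LX$ lies in non-positive degrees, so that $\Hom_\Delta(T,X[j])=\Hom_A(T,LX[j])=0$ for $j=0,1$. The third is given by $L$ and truncation. The fourth follows from (\ref{E:large}) and $eK_a=0$. The last one is Verdier's lemma: $K_a\in{}^\perp\cP$ since $P\cong\RHom_O(M,O)$.

These isomorphisms are natural with respect to morphisms between the $T_a$ and to endomorphisms of the module $N$. Hence the images $u_a\colon K_a\to X[1]$ of the $v_a$ satisfy (S1) and (S3). Finally, $\Hom_\Delta(X[1],K_a[j])=\Hom_A(X[1],K_a[j])=0$ for $j=0,1$ for degree reasons. So Proposition \ref{P:star} applies.
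\end{proof}

\begin{proposition}\label{P:nonperiodic}
If $\kU$ contains a non-periodic object, then $\Delta$ is wild.
\end{proposition}

\begin{proof}
There are an indecomposable $T\in\kT$ and a non-periodic indecomposable summand $C$ of $\pi T$. Let $C_n$ be the indecomposable maximal Cohen--Macaulay module representing $C[n]$, $n\in\ZZ$. By (\ref{E:top}), its number of generators is $\mu_n=\dim\sHom(C_n,\kk)>0$. The algebra $\sEnd(\kk)$ is finite dimensional, being a finitely generated $O$--module killed by $\idm$.

\medskip
\noindent1. If the $\mu_n$ are unbounded, then so is $\dim\sHom(\pi T[n],N)$ for some indecomposable summand $N$ of $\kk\in\sMCM(O)$. Apply Remark \ref{R:count} to these bimodules over $\sEnd(N)$ and $\End_\Delta(T)$, and conclude by Lemma \ref{L:target}. From now on the $\mu_n$ are bounded.

\medskip
\noindent2. We claim that there is a number $h$ such that any composition of $h$ non-isomorphisms between the modules $C_n$ vanishes modulo $\idm$. The argument is the Maranda--Harada--Sai method, see \cite[Chapter 6]{Yoshino}.

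A power of $\idm$ kills $\End_\Delta(T)$, and hence $\sEnd(C)$. So there is a system of parameters $y_1,\dots,y_d$ which kills $\Ext^1_O(C_n,-)$ for all $n$. Let $U=C_n$, $U_i=U/(y_1^2,\dots,y_i^2)U$ and $\overline{U}=U_d$. The triple $(y_i,1,\mathsf{can})$ is a morphism from the first to the second of the exact sequences
$$
0\to U_{i-1}\xrightarrow{y_i^2}U_{i-1}\to U_i\to0,\qquad0\to U_{i-1}\xrightarrow{y_i}U_{i-1}\to U_{i-1}/y_iU_{i-1}\to0.
$$
Given $\varphi\colon U\to U_i$, the obstruction to lifting $\mathsf{can}\circ\varphi$ to $U_{i-1}$ therefore lies in $y_i\Ext^1_O(U,U_{i-1})=0$. By descending induction on $i$, each endomorphism of $\overline{U}$ agrees modulo $\idm$ with an endomorphism of $U$. Since $\End_O(U)$ is local, $\overline{U}$ is indecomposable.

If $\psi\colon C_n\to C_m$ induces an isomorphism $\overline{C}_n\to\overline{C}_m$, then $\psi$ is surjective by Nakayama's lemma. Its kernel vanishes modulo $(y_1^2,\dots,y_d^2)$, because this sequence is regular on $C_m$. So $\psi$ is an isomorphism. The modules $\overline{C}_n$ have length at most some $b$. By the Harada--Sai lemma, a composition of $2^b-1$ non-isomorphisms between indecomposable modules of length at most $b$ is zero. This proves the claim.

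\medskip
\noindent3. Choose an indecomposable summand $N$ of $\kk$ such that $\sHom(C_n,N)\ne0$ for infinitely many $n$. Let $R^j(n)\subset\sHom(C_n,N)$ be spanned by the morphisms $C_n\to C_m\to N$ whose first factor is a composition of $j$ non-isomorphisms between shifts of $C$. This is a decreasing filtration with $R^0(n)=\sHom(C_n,N)$. By the second step and (\ref{E:top}), $R^h(n)=0$. Hence there are an index $j$, five distinct integers $n_a$ and elements $w_a\in R^j(n_a)\setminus R^{j+1}(n_a)$.

Let $v_a\colon\pi T[n_a]\to N$ be the composition of $w_a$ with the projection onto $C_{n_a}$. The modules $C_{n_a}$ are pairwise non-isomorphic. So for $b\ne a$ the restriction of any $\theta v_b\pi(\varphi)$ to $C_{n_a}$ lies in $R^{j+1}(n_a)$. The restriction of $v_a$ is $w_a$, which does not lie there. Thus Lemma \ref{L:target} applies.
\end{proof}

\begin{theorem}\label{T:partial}
Let $O$ be Gorenstein and let $F=O\oplus F'$ be maximal Cohen--Macaulay and not free. Then $\Delta_O(A)$ is discrete if $O$ is an ordinary double point, and wild otherwise.
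\end{theorem}

\begin{proof}
The first claim is Theorem \ref{T:odp}. If $\Delta$ is not wild, then all objects of $\kU$ are periodic by Proposition \ref{P:nonperiodic}, and $\kT$ contains no star by Corollary \ref{C:star}. Now apply Proposition \ref{P:key}.
\end{proof}

\section{Concluding remarks}

\begin{example}
For a reduced curve $X$, the category $\Delta_X(\XX)$ of Theorem \ref{T:global} is wild unless $X$ is nodal and $\kF$ is torsion free. In particular, a single cusp makes it wild for every resolution. Similarly, the categories attached in \cite{KY} to the Auslander resolutions of simple singularities are wild for all types other than $A_1$, although $\sMCM(O)$ has only finitely many indecomposable objects.
\end{example}

\begin{remark}\label{R:sharp}
The hypotheses of Theorems \ref{T:main} and \ref{T:partial} cannot be dropped simultaneously. Let $O$ have positive depth and let $F=O\oplus\kk$. Then $S_1=P_1$ is projective, so for each $Y\in\Delta$ the complex $LY$ is a direct sum of shifts of $S_1$. By Lemma \ref{L:Hom} and Verdier's lemma, $L$ is bijective on the morphisms between $Y$ and $S_1[n]$ in both directions. Hence a shift of $S_1$ splits off $Y$ whenever $LY\ne0$.

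If $Y$ is a bounded complex with $LY=0$, then $F\lten_OeY\cong Y$ is bounded. Since $\kk$ is a summand of $F$, the complex $eY$ is perfect and $Y\in\cP$. Applying this to $Y\oplus Y[1]$, we see that $L$ kills no non-zero object of $\Delta$. So $S_1$ is, up to shift, the only indecomposable object of $\Delta$, however bad the singularity is. For $O=\kk\llbracket t\rrbracket$ the algebra $A$ has finite global dimension, which shows that regular rings must be excluded from Theorem \ref{T:main}.
\end{remark}

\section{Summary}

Let $O$ be a singular complete local Noetherian $\kk$--algebra with residue field $\kk$, let $F=O\oplus F'$ be finitely generated, and let $A=\End_O(F)$. We have shown the following.
\begin{itemize}
\item If $\gldim(A)<\infty$, then $\Delta_O(A)$ is either discrete or wild. It is discrete precisely when $O$ is an ordinary double point and $F$ is maximal Cohen--Macaulay (Theorem \ref{T:main}).
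\item In the discrete case $\Delta_O(A)$ is one of three categories $\Perf(\Gamma)$, with an explicit list of indecomposable objects (Theorem \ref{T:odp}).
\item The same alternative holds for non-commutative resolutions of quasi-projective schemes with arbitrary singularities (Theorem \ref{T:global}), and for partial resolutions of Gorenstein singularities (Theorem \ref{T:partial}).
\end{itemize}

\end{document}
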